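\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\Ub}{\mathrm{U}^{\bot}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\MUX}{\mathrm{MUX}}
\newcommand{\bits}{\{0,1\}}

\title{The Exact Communication Complexity of the Universal Relation---Any Difference versus the First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the universal relation, two players hold distinct $n$-bit strings and must agree on a coordinate in which the strings differ.
Tardos and Zwick proved in 1997 that this takes either $n+1$ or $n+2$ bits of deterministic communication, and that the same two bounds hold when the first differing coordinate is required.
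This paper closes both gaps, and they close in opposite directions.
Some difference can be found with $n+1$ bits for every $n$, and for $n\ge 72$ this can be done with three messages, which is the fewest possible.
The first difference requires $n+2$ bits for every $n\ge 7$, and this threshold is sharp.
The protocols also give formulas of depth $n+2$ for the multiplexer with $n$ address bits.
This settles the four cases $6\le n\le 9$ left open by Lozhkin in 2024, so the depth of the multiplexer is now known for every $n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We study two players, Alice and Bob, who hold strings $x\in\bits^n$ and $y\in\bits^n$. They exchange bits according to a deterministic protocol in order to agree on:
\begin{enumerate}
\item any index $i$ with $x_i\ne y_i$, under the promise that $x\ne y$;
\item the smallest such index, under the same promise; or
\item any such index if one exists, and the symbol $\bot$ if $x=y$.
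\end{enumerate}
These are the \emph{universal relation} $\U_n$, the \emph{first difference} problem $\FD_n$, and the \emph{universal relation without promise} $\Ub_n$. The first two differ only in whether the players may break ties among the valid answers as they please. We determine the worst-case number of bits $C(\cdot)$ for all three. Table~\ref{tbl:results} compares the results with the earlier bounds.

\begin{table}[h]
\centering
\caption{Earlier bounds and exact values}
\label{tbl:results}
\begin{tabular}{lll}
\toprule
Quantity & Earlier bounds & This paper\\
\midrule
$C(\U_n)$, $n\ge 7$ & $n+1$ or $n+2$ \cite{TZ} & $n+1$ (Theorem~\ref{thm:U})\\
$C(\FD_n)$, $n\ge 7$ & $n+1$ or $n+2$ \cite{TZ} & $n+2$ (Theorem~\ref{thm:FD})\\
Depth of $\MUX_n$, $6\le n\le 9$ & $n+2$ or $n+3$ \cite{Loz} & $n+2$ (Theorem~\ref{thm:mux})\\
\bottomrule
\end{tabular}
\end{table}

Each of the three problems has a natural application.

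\begin{exmp}[Circuit depth]
The depth of a Boolean function $f$ equals the communication needed to find a difference between $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$ \cite{KW}. A protocol for $\U_n$ plays this game for all $f$ at once. For this reason $\U_n$ is a standard model problem in the composition approach to depth lower bounds \cite{KRW}.
\end{exmp}

\begin{exmp}[Comparison]
If $x$ and $y$ are distinct numbers written in binary, their first difference tells both players whose number is larger. An arbitrary difference does not.
\end{exmp}

\begin{exmp}[Memory access]
The multiplexer $\MUX_n$ takes an address $x\in\bits^n$ and a table $(d_z: z\in\bits^n)$ of bits, and returns $d_x$. A protocol for $\Ub_n$ can be read as a formula for $\MUX_n$ of the same depth.
\end{exmp}

Section~\ref{sec:related} describes earlier work, and Section~\ref{sec:model} fixes the model. Section~\ref{sec:any} constructs optimal protocols for $\U_n$ and $\Ub_n$. Section~\ref{sec:first} proves the lower bound for $\FD_n$ by showing that a protocol with $n+1$ bits has a rigid structure that cannot exist beyond $n=6$. Section~\ref{sec:mux} treats the multiplexer. The Appendix contains proofs of the two results of Tardos and Zwick that we use.

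\section{Related Work}
\label{sec:related}
Two lines of work bear on these problems, one in communication complexity and one in circuit synthesis.

\subsection{Related Work---The Universal Relation}
Karchmer \cite{Kar} proved that $C(\U_n)$ lies between $n-1$ and $n+\log^* n$. His lower bound runs the protocol on the forbidden inputs $(x,x)$. Tardos and Zwick \cite{TZ} raised the lower bound to $n+1$ for $n\ge3$ and presented three protocols with $n+2$ bits, one of which they credit to Rudich and Tardos. Two of the protocols find the first difference. The third uses the Hamming code to find some difference in three messages. To our knowledge, the remaining gap of one bit has not been closed for either problem.

Our protocol for long strings takes the use of the Hamming code from \cite{TZ}. We save the last bit by trimming the classes that the players announce, so that the replies which report a mismatch fit into the unused part of a prefix code.

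Other work has studied compositions involving the universal relation \cite{HW,EIRS,GMWW}, its randomized one-way complexity \cite{KNPWWY}, and its restriction to pairs at a fixed Hamming distance \cite{KR}.

\subsection{Related Work---Multiplexer Depth}
Let $D(f)$ be the least depth of a circuit for $f$ made of two-input AND and OR gates, with negations free. Lozhkin and Vlasov \cite{LV} and Lozhkin \cite{Loz} proved that
\begin{equation}
\label{eq:lozhkin}
D(\MUX_n)=n+2 \ \text{ for } 2\le n\le5 \text{ and } n\ge10,
\qquad
D(\MUX_n)\in\{n+2,n+3\} \ \text{ for } 6\le n\le 9 .
\end{equation}
The partition of the cube into spheres of radius one, which we use below, is a classical tool of this area and goes back to Lupanov \cite{Lup}.

These results are close to our upper bound. By the correspondence of \cite{KW}, a formula for $\MUX_{n-1}$ in which no table bit is negated gives a protocol of the same depth for $\Ub_{n-1}$, and hence for $\U_n$. Insofar as the formulas behind \eqref{eq:lozhkin} have this form, they offer another route to $C(\U_n)\le n+1$ for $n\ge11$. We have not seen this consequence stated. That route does not cover $7\le n\le10$, and it gives no lower bound for the first difference. Our protocols do not use these formulas.

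\section{Model Specification}
\label{sec:model}
A \emph{protocol} is a binary tree in which each node is a rectangle $A\times B$. We call the elements of $A$ \emph{rows} and those of $B$ \emph{columns}. The root is $\bits^n\times\bits^n$. Each internal node has a \emph{speaker} and a \emph{listener}. If Alice speaks, the children are $A_0\times B$ and $A_1\times B$ for a partition $A=A_0\cup A_1$, in which a part may be empty. If Bob speaks, $B$ is partitioned instead.

Each leaf has a label, which must be a correct answer for all pairs in the leaf that satisfy the promise. Thus in $\U_n$ and $\FD_n$ the pairs $(x,x)$ do reach leaves, but they impose no constraint. The \emph{cost} of a protocol is its depth, and $C(\cdot)$ is the least cost. A \emph{message} is a maximal run of bits sent by one player.

\begin{rem}
One could ask only that each player can deduce the common answer from the transcript and his or her own input. For $\U_n$ and $\FD_n$ this is the same model. Two legal pairs $(x,y)$ and $(u,v)$ in one leaf receive the same answer if $(x,v)$ or $(u,y)$ is legal. Otherwise $(u,v)=(y,x)$, and the two pairs have the same correct answers.
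\end{rem}

For a set $J$ of coordinates, $x_J$ is the restriction of $x$ to $J$. The string $e_j$ has a single $1$, in coordinate $j$. A \emph{subcube of codimension} $a$ is obtained by fixing $a$ coordinates, and an \emph{edge} is a subcube with two elements. Logarithms are to base $2$.

\subsection{Options and Weights}
We describe a message by a list of \emph{options}, which are statements about the speaker's input. At least one must be true, and the speaker announces the first true one. An option has \emph{weight} $2^a$ if, after its announcement, the problem can be finished with at most $a$ further bits.

\begin{lem}
\label{lem:kraft}
If a player has a list of options of total weight at most $2^a$, then the problem can be finished with $a$ bits, including the announcement.
\end{lem}
\begin{IEEEproof}
Let the weights be $2^{a_1},2^{a_2},\dots$. By Kraft's inequality there is a prefix code with word lengths $a-a_1,a-a_2,\dots$. The speaker uses this code for the announcement.
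\end{IEEEproof}

\section{Finding Any Difference}
\label{sec:any}
We first give a subroutine that exploits the freedom in the choice of the answer. We then build protocols from it for short and for long strings, and finally match them with lower bounds.

\subsection{Achievable Schemes on Stars}
\begin{defn}
For a set $J$ of $s$ coordinates and $c\in\bits^J$, the \emph{star} of size $s$ with center $c$ is $\Sigma(c)=\{c\oplus e_j: j\in J\}$.
\end{defn}

Two distinct members $c\oplus e_i$ and $c\oplus e_j$ of a star differ at both $i$ and $j$. So either player can name a difference without learning which member the other holds. The named coordinate need not be the first difference.

We will use sets of the form
\begin{equation}
\label{eq:T}
T=\Sigma(c)\times R\times\{z\}.
\end{equation}
Here $\Sigma(c)$ is a star on a set $J$ of $s$ coordinates, $R\subseteq\bits^K$ for a set $K$ of $t$ further coordinates, and $z$ is a string on the remaining $r$ coordinates.

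When $y_K\in R$ is known, the case $x_K\notin R$ can be covered by options of Alice whose total weight we denote by $\rho(R)$. We need two kinds of set $R$.
\begin{itemize}
\item If $R$ is a subcube of codimension $a$, Alice names a fixed coordinate that she violates. So $\rho(R)=a$.
\item If $R$ is the complement of a subcube of codimension $a$, Alice states that she is in that subcube, and Bob names a fixed coordinate that he violates. So $\rho(R)=2^{\lceil\log a\rceil}$.
\end{itemize}

\begin{lem}
\label{lem:star}
Suppose that $y$ is known to lie in the set $T$ of \eqref{eq:T} and that $x$ is arbitrary. For an integer $k$ put
\begin{equation}
w=|R|\,2^k+s(s-1)+\rho(R)+r .
\end{equation}
\begin{enumerate}[(a)]
\item If $2s+t\le2^k$, then for $\Ub_n$ Alice has a list of options of total weight at most $w$.
\item If $s+t\le2^k$, then for $\U_n$ Alice has a list of options of total weight at most $w+2^k$, after which only Bob speaks.
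\end{enumerate}
\end{lem}
\begin{IEEEproof}
Alice's options are the following, in this order.
\begin{enumerate}
\item ``$x_i\ne z_i$,'' for each of the $r$ coordinates of $z$. The answer is $i$, so each has weight $1$.
\item The options for $x_K\notin R$, of total weight $\rho(R)$.
\item ``$x_i\ne c_i$ and $x_j\ne c_j$,'' for each of the $\binom s2$ pairs $\{i,j\}\subseteq J$. Bob agrees with $c$ in at least one of these two coordinates, and names it with one bit. Each has weight $2$.
\item In case (b) only: ``$x_J=c$.'' Bob names the coordinate in which $y_J$ differs from $c$. The weight is $2^k$.
\item ``$x_K=u$,'' for each $u\in R$.
\end{enumerate}
It remains to show that an option of the last kind has weight $2^k$. Bob replies with one of the $t$ options ``$y_i\ne u_i$,'' $i\in K$, each of weight $1$. If none is true, he uses one of the $s$ options ``$y_J=c\oplus e_j$.'' In that event $x$ and $y$ agree outside $J$.

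In case (a), $x_J$ differs from $c$ in at most one coordinate, and Alice now sends $x_j$. If $x_j=c_j$, the answer is $j$. Otherwise $x=y$ and the answer is $\bot$. Bob's list has total weight $t+2s\le2^k$.

In case (b), $x_J=c\oplus e_i$ for some $i\in J$. The promise forces $i\ne j$, so $j$ is a correct answer and no further bit is sent. Bob's list has total weight $t+s\le2^k$.
\end{IEEEproof}

\subsection{Achievable Schemes for Short Strings}
For short strings it is convenient to work without the promise. Running a protocol for $\Ub_n$ on the first $n$ coordinates, and answering $n+1$ in place of $\bot$, shows that
\begin{equation}
\label{eq:reduction}
C(\U_{n+1})\le C(\Ub_n).
\end{equation}
Let $W(m)$ be the least total weight of a list of options with which Bob can open a protocol for $\Ub_m$. By symmetry, Alice can open with the same total weight.

\begin{lem}
\label{lem:prefix}
If $\ell\ge0$ and $W(m)+\ell\le2^{m+2}$, then $C(\Ub_{m+\ell})\le m+\ell+2$.
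\end{lem}
\begin{IEEEproof}
Alice sends her first $\ell$ bits. Bob has $\ell$ options of weight $1$ that report a mismatch among these bits. They are followed by his list for $\Ub_m$ on the other coordinates. By Lemma~\ref{lem:kraft}, $m+2$ further bits suffice.
\end{IEEEproof}

\begin{lem}
\label{lem:W}
We have $W(1)\le2^3-4$, $W(5)\le2^7-8$ and $W(10)\le2^{12}-64$.
\end{lem}
\begin{IEEEproof}
For $m=1$, Bob states his bit and Alice answers with hers. These are two options of weight $2$.

For $m=5$, let $J=\{1,2,3\}$, $K=\{4,5\}$ and $R=\{00,01,10\}$. Bob's first two options are
\begin{equation}
y\in\Sigma(000)\times R \qquad\text{and}\qquad y\in\Sigma(111)\times R .
\end{equation}
Lemma~\ref{lem:star}(a), with $s=3$, $t=2$, $r=0$ and $k=3$, gives each of them the weight $3\cdot8+6+2=32$. The other $14$ strings form the seven edges
\begin{equation}
0000{*},\quad 0001{*},\quad 1110{*},\quad 1111{*},\quad 1{*}011,\quad 01{*}11,\quad {*}0111,
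\end{equation}
where $*$ marks the free coordinate. If Bob announces an edge, Alice has four options of weight $1$ for the fixed coordinates and two options of weight $2$ for the free one. So an edge has weight $8$, and $W(5)\le2\cdot32+7\cdot8=120$.

For $m=10$, let $J=\{1,\dots,5\}$ and $K=\{6,\dots,10\}$. Let $R_0$ be an edge of $\bits^K$, which has codimension $4$, and let $R_1$ be its complement. Apply Lemma~\ref{lem:star}(a) with $s=t=5$, $r=0$ and $k=4$.
\begin{itemize}
\item The option $y\in\Sigma(00000)\times R_1$ has weight $512$, since $30\cdot16+20+4=504$.
\item The option $y\in\Sigma(00000)\times R_0$ has weight $64$, since $2\cdot16+20+4=56$.
\end{itemize}
For each of the $27$ strings $z\in\bits^J$ outside the star, Bob also has the option ``$y_J=z$.'' Alice then reports a mismatch in $J$ or opens a protocol for $\Ub_5$ on $K$. Since $5+W(5)\le125$, such an option has weight $128$. Hence $W(10)\le512+64+27\cdot128=4032$.
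\end{IEEEproof}

\begin{cor}
\label{cor:short}
$C(\Ub_n)\le n+2$ for $1\le n\le74$, and $C(\U_n)\le n+1$ for $2\le n\le75$.
\end{cor}
\begin{IEEEproof}
By Lemma~\ref{lem:prefix}, the three bounds of Lemma~\ref{lem:W} give the first claim for $1\le n\le5$, for $5\le n\le13$ and for $10\le n\le74$. The second claim follows from \eqref{eq:reduction}.
\end{IEEEproof}

\subsection{Achievable Schemes for Long Strings}
\begin{thm}
\label{thm:long}
For $n\ge72$, there is a protocol for $\U_n$ with at most $n+1$ bits and at most three messages. Moreover, $C(\Ub_n)\le n+2$.
\end{thm}
\begin{IEEEproof}
Let $t\ge8$ be the power of two with $9t\le n<18t$. Write $8t=2^h$, and index the first $8t$ coordinates by the vectors of $\mathbb F_2^h$. For $v\in\bits^{8t}$, let $\sigma(v)\in\mathbb F_2^h$ be the sum of the indices $j$ with $v_j=1$. Each $v$ has exactly one representation
\begin{equation}
\label{eq:sphere}
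v=c\oplus e_j \quad\text{with}\quad \sigma(c)=0,
\end{equation}
namely the one with $j=\sigma(v)$. So there are $2^{8t}/(8t)$ centers $c$.

Divide these $8t$ coordinates into three groups of sizes $3t$, $3t$ and $2t$. Let $K$ consist of the next $t$ coordinates. Let $R_0\subseteq\bits^K$ be a subcube of codimension $3$, and let $R_1$ be its complement.

Bob writes his first $8t$ bits in the form \eqref{eq:sphere}. His opening option states the center $c$, the group $J$ that contains $j$, the set $R\in\{R_0,R_1\}$ that contains $y_K$, and his last $n-9t$ bits. This places $y$ in a set of the form \eqref{eq:T}, with star $\Sigma(c_J)$ and with $s\le3t$, $\rho(R)\le4$ and $r<18t$.

Lemma~\ref{lem:star}(b) applies with $2^k=4t$. The terms other than $|R|2^k$ satisfy
\begin{equation}
s(s-1)+\rho(R)+r+2^k\le 9t^2+19t+4\le t\,2^{t-1},
\end{equation}
because $9t+20\le2^{t-1}$ for $t\ge8$. Also $|R_0|2^k=t2^{t-1}$ and $|R_1|2^k=7t2^{t-1}$. So an opening option has weight $t2^t$ if $R=R_0$ and weight $4t2^t$ if $R=R_1$. Both numbers are powers of two. The total weight of Bob's list is
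\begin{equation}
\frac{2^{8t}}{8t}\cdot3\cdot2^{n-9t}\cdot\bigl(t2^t+4t2^t\bigr)=\frac{15}{8}\,2^n<2^{n+1}.
\end{equation}
Lemma~\ref{lem:kraft} gives a protocol with at most $n+1$ bits. The speakers are Bob, Alice and Bob.

The promise is used only when Bob ends with an option ``$y_J=c\oplus e_j$'' after Alice has sent $x_K$. At that point either $x_j\ne y_j$ or $x=y$. One more bit from Alice therefore solves $\Ub_n$.
\end{IEEEproof}

\subsection{Converse for Any Difference}
\begin{lem}[Tardos and Zwick \cite{TZ}]
\label{lem:TZlower}
$C(\U_n)\ge n+1$ for $n\ge3$.
\end{lem}
\begin{IEEEproof}
A proof is included in the Appendix.
\end{IEEEproof}

\begin{thm}
\label{thm:U}
$C(\U_n)=n+1$ for every $n\ge3$, and $C(\Ub_n)=n+2$ for every $n\ge2$.
\end{thm}
\begin{IEEEproof}
The upper bounds are Corollary~\ref{cor:short} and Theorem~\ref{thm:long}. The lower bounds follow from Lemma~\ref{lem:TZlower} and \eqref{eq:reduction}.
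\end{IEEEproof}

The next observation is elementary and presumably folklore. It shows that the three messages of Theorem~\ref{thm:long} cannot be reduced to two.

\begin{lem}
A protocol for $\U_n$ with at most two messages has cost at least $n-1+\lceil\log n\rceil$.
\end{lem}
\begin{IEEEproof}
Say Alice begins, and let $A\ne\emptyset$ be the set of rows that send a given first message. All leaves reached after this message have row set $A$. So each $y$ differs from all of $A\setminus\{y\}$ in one common coordinate. Applied to the strings $y\notin A$, this shows that $A$ is a subcube. Applied to a string $y\in A$, it then shows that $|A|\le2$.

Hence Alice has at least $2^{n-1}$ first messages, and one of them has at least $n-1$ bits. Let $x$ be a row that sends it. The $n$ columns $x\oplus e_i$ require $n$ different labels, so Bob needs $\lceil\log n\rceil$ bits for one of them.
\end{IEEEproof}

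\section{Finding the First Difference}
\label{sec:first}
For $x\ne y$, let $\delta(x,y)=\min\{i:x_i\ne y_i\}$. This section shows that insisting on the answer $\delta(x,y)$ costs one more bit exactly when $n\ge7$.

\subsection{Achievable Schemes for the First Difference}
The upper bounds are not new. The first is due to Tardos and Zwick \cite{TZ}, and the second is a simple count.

\begin{lem}
\label{lem:FDupper}
$C(\FD_n)\le n+2$ for every $n$, and $C(\FD_n)\le n+1$ for $2\le n\le6$.
\end{lem}
\begin{IEEEproof}
Both protocols are given in the Appendix.
\end{IEEEproof}

\subsection{Converse---The Last Three Bits}
Fix a protocol for $\FD_n$, where $n\ge3$. Pad it to a complete binary tree by adding splits with an empty part. The \emph{height} of a node is its distance from the leaves. We always denote the node under discussion by $A\times B$. The problem is symmetric, so every statement below also holds with rows and columns exchanged.

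\begin{defn}
A \emph{cell} is a set of four strings with the same first $n-2$ bits. A node \emph{touches} the cell $Q$ if it contains a pair $(x,y)$ with $x,y\in Q$ and $x\ne y$. A \emph{line} of $Q$ is a set $\{x\}\times(Q\setminus\{x\})$ or $(Q\setminus\{x\})\times\{x\}$ with $x\in Q$.
\end{defn}

Distinct strings $x$ and $y$ lie in the same cell exactly when $\delta(x,y)\ge n-1$. For $v\notin Q$, the value $\delta(x,v)$ is the same for all $x\in Q$, and we denote it by $\delta(Q,v)$. Put
\begin{equation}
\lambda_Q(B)=\bigl|\{\delta(Q,v):v\in B\setminus Q\}\bigr| .
\end{equation}
This quantity is subadditive in $B$, and
\begin{equation}
\label{eq:full}
\lambda_Q(B)=n-2\quad\text{if $B$ intersects every cell.}
\end{equation}

\begin{lem}
\label{lem:leaves}
Let $Q$ be a cell.
\begin{enumerate}[(a)]
\item A leaf that touches $Q$ has $A\cup B\subseteq Q$.
\item Below a node that contains a line of $Q$, at least two leaves touch $Q$. Below a node that contains $Q\times Q$, at least four do.
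\item Below a node that touches $Q$, at least $\lambda_Q(B)$ leaves do not touch $Q$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) Let $(x,y)$ be a pair of distinct strings of $Q$ in the leaf. The label is at least $n-1$. Each $u\in A$ therefore has $u=y$ or $\delta(u,y)\ge n-1$, so $u\in Q$. The argument for $B$ is the same.

(b) A line contains pairs with $\delta=n$ and with $\delta=n-1$. For the second claim, write $Q=\{x,x',y,y'\}$, where a prime flips the last bit. The pairs $(x,x')$ and $(y,y')$ have $\delta=n$, and the pairs $(x,y')$ and $(y,x')$ have $\delta=n-1$. A rectangle contains the first two exactly when it contains the last two. So the four pairs lie in four different leaves.

(c) A row in $A\cap Q$ requires $\lambda_Q(B)$ different labels that are at most $n-2$. Leaves with these labels do not touch $Q$.
\end{IEEEproof}

\begin{lem}
\label{lem:two}
Consider a node of height $2$.
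\begin{enumerate}[(a)]
\item If it contains a line of $Q$, then $A\subseteq Q$ or $B\subseteq Q$.
\item If it touches two cells $Q\ne Q'$, then $A\cup B\subseteq Q\cup Q'$, and each of the two cells is touched by exactly one leaf below it.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) By symmetry, let the line be $\{x\}\times(Q\setminus\{x\})$. Suppose that $v\in B\setminus Q$. Row $x$ contains three pairs with different answers: two in the line, and $(x,v)$. If Alice spoke at the node, this row would reach at most two leaves. So Bob speaks. Two of the three pairs enter the same child, and Bob must speak again there to separate them. One of these two pairs belongs to the line. Its leaf has row set $A$ and touches $Q$, so $A\subseteq Q$ by Lemma~\ref{lem:leaves}(a).

(b) If a node of height $1$ touches a cell, then the listener's set lies in that cell by Lemma~\ref{lem:leaves}(a). Such a node therefore touches no other cell.

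By symmetry, let Alice speak at our node. Then one child $A_0\times B$ touches $Q$, and the other child $A_1\times B$ touches $Q'$. The set $B$ lies in neither cell. So Bob speaks at both children, and $A_0\subseteq Q$ and $A_1\subseteq Q'$.

One leaf below $A_0\times B$ touches $Q$ and has all its columns in $Q$. The other leaf contains all columns of $B\setminus Q$. These include a column $y\in Q'$, so this leaf does not touch $Q$, and its label is $i=\delta(Q,y)$. The same holds below $A_1\times B$ with the cells exchanged, and the label there is again $i$.

A column $v\notin Q\cup Q'$ would thus satisfy $\delta(Q,v)=\delta(Q',v)=i$. Then $Q$, $Q'$ and $v$ would have pairwise different $i$th bits, which is impossible.
\end{IEEEproof}

\begin{lem}
\label{lem:three}
A node of height $3$ touches at most two cells. If it contains $Q\times Q$, then $A\subseteq Q$ or $B\subseteq Q$, and so it touches only $Q$.
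\end{lem}
\begin{IEEEproof}
By symmetry, let Alice speak. If the node touched three cells, one child would touch two of them. By Lemma~\ref{lem:two}(b), $B$ would lie in those two cells, and the third could not be touched.

Now let the node contain $Q\times Q$, and suppose that $u\in A\setminus Q$ and $v\in B\setminus Q$. By Lemma~\ref{lem:two}(a), the child with row $u$ has no row in $Q$. So the other child contains $Q\times(Q\cup\{v\})$. By Lemma~\ref{lem:leaves}(b) and (c) it needs five leaves, but it has four.
\end{IEEEproof}

\subsection{Converse---The Whole Tree}
From now on, suppose that the complete tree has depth $n+1$. Call the nodes of height $3$ \emph{blocks}. There are $2^{n-2}$ blocks and $2^{n-2}$ cells. Let each cell divide one unit of \emph{charge} equally among the blocks that touch it.

\begin{lem}
\label{lem:blocks}
Every block receives charge exactly $1$ and is of one of two kinds:
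\begin{enumerate}
\item \emph{whole}: it contains $Q\times Q$ for some cell $Q$, and receives $1$ from $Q$; or
\item \emph{shared}: it touches exactly two cells, receives $1/2$ from each, and contains a line of each.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
If a block is the only one to touch $Q$, then it contains all off-diagonal pairs of $Q\times Q$, and hence all of $Q\times Q$. By Lemma~\ref{lem:three} it is whole and receives exactly $1$. Any other block receives at most $1/2$ from each of at most two cells. The total charge equals the number of blocks, so each of these other blocks receives exactly $1/2$ from exactly two cells.

Let $Q$ be one of these cells. Exactly two blocks touch it, and together they contain all off-diagonal pairs of $Q\times Q$. Being disjoint rectangles, they have disjoint row sets or disjoint column sets. In the first case, each line $\{x\}\times(Q\setminus\{x\})$ lies in a single block. Both blocks touch $Q$, so each contains such a line. The second case is symmetric.
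\end{IEEEproof}

\begin{defn}
The \emph{support} of a node is the set of cells that it touches. A row or column of the node is \emph{stray} if it lies in no cell of the support.
\end{defn}

The support of a child is contained in that of its parent. So a stray row or column remains stray in any child that contains it. By Lemma~\ref{lem:blocks}, all nodes of height at least $3$ have nonempty support.

\begin{lem}
\label{lem:stray}
\leavevmode
\begin{enumerate}[(a)]
\item A shared block with a stray column has no stray row, and it satisfies $\lambda_Q(B)\le2$ for both cells $Q$ of its support.
\item No node of height at least $3$ has both a stray row and a stray column.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) Let the support be $\{Q,Q'\}$, and let $v$ be a stray column. Suppose that one child touches both cells. By Lemma~\ref{lem:two}(b) it has only one leaf touching each, whereas the block has at least two by Lemma~\ref{lem:leaves}(b). So the other child also touches both cells. Lemma~\ref{lem:two}(b) then gives $B\subseteq Q\cup Q'$, which excludes $v$.

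Hence one child touches only $Q$ and the other only $Q'$. Each child therefore contains a line of its cell. If Bob spoke, the child with column $v$ would have row set $A$, which intersects both cells. This contradicts Lemma~\ref{lem:two}(a). So Alice speaks, and both children have column set $B$.

By Lemma~\ref{lem:two}(a), the row sets of the two children lie in $Q$ and in $Q'$, so there is no stray row. The child that touches $Q$ has four leaves, so Lemma~\ref{lem:leaves}(b) and (c) give $2+\lambda_Q(B)\le4$. The same holds for $Q'$.

(b) If a node has both, then so does the child that receives the speaker's stray string. Continuing downwards, we reach a block with both. This contradicts Lemma~\ref{lem:three} if the block is whole, and part (a) if it is shared.
\end{IEEEproof}

\begin{defn}
A node of height at least $4$ is \emph{neutral} if one of its children has the same support as the node itself.
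\end{defn}

\begin{lem}
\label{lem:neutral}
\leavevmode
\begin{enumerate}[(a)]
\item Both children of a neutral node have the same support as that node. All blocks below it are shared, and no node strictly below it is neutral.
\item Let Alice speak at a node of height at least $4$. If the node is not neutral, or if it has a stray column, then both children have a stray column.
\item Let Bob speak at a node of height at least $4$. If the node has a stray column, then it is neutral.
\item Let a node of height at least $3$ lie strictly below a neutral node and have a stray column. Then $\lambda_Q(B)\le2$ for every $Q$ in its support.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) The blocks at or below a node of height $h\ge3$ receive total charge $2^{h-3}$. Each cell of the support contributes $1$ or $1/2$ to this total. So the support has at least $2^{h-3}$ cells, with equality exactly when all contribute $1$. It has at most $2^{h-2}$ cells, with equality exactly when all contribute $1/2$.

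If a node of height $h$ and a child of height $h-1$ have the same support, that support must have exactly $2^{h-3}$ cells. Each of them contributes $1$ to the node and $1/2$ to that child, and hence $1/2$ to the other child. Thus no cell contributes more than $1/2$ to any node strictly below. But a whole block, and likewise a neutral node, has a cell that contributes $1$.

(b) Both children have column set $B$, so a stray column is inherited by both. If the node is not neutral, then the support of each child omits some cell that the parent touches. The set $B$ intersects this cell, which gives the child a stray column.

(c) Suppose that the node is not neutral. By (b) with the players exchanged, both children have a stray row. One of them also inherits the stray column. This contradicts Lemma~\ref{lem:stray}(b).

(d) By (a), no node at or below the given one is neutral. By (c), (b) and induction on the height, only Alice speaks between this node and the blocks. So all blocks at or below it have column set $B$ and a stray column. They are shared by (a), and one of them touches $Q$. Lemma~\ref{lem:stray}(a) gives the bound.
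\end{IEEEproof}

\begin{thm}
\label{thm:FD}
The communication complexity of the first difference is
\begin{equation}
C(\FD_n)=\begin{cases} n+1, & 3\le n\le6,\\ n+2, & n\ge7.\end{cases}
\end{equation}
\end{thm}
\begin{IEEEproof}
A protocol for $\FD_n$ also solves $\U_n$. By Lemmas~\ref{lem:TZlower} and~\ref{lem:FDupper}, it remains to show that a tree of depth $n+1$ forces $n\le6$. We may assume that $n\ge4$.

\emph{Case 1: the root is neutral.} Take a child of the root. By Lemma~\ref{lem:neutral}(a), it touches every cell and is not neutral. By symmetry, let Alice speak there. Its children have a stray column by Lemma~\ref{lem:neutral}(b), and their column set intersects every cell. Now \eqref{eq:full} and Lemma~\ref{lem:neutral}(d) give $n-2\le2$.

In the other two cases the root is not neutral, and by symmetry Alice speaks at the root.

\emph{Case 2: Alice speaks at all nodes of height at least $4$.} Every block has $B=\bits^n$, and it has a stray column by Lemma~\ref{lem:neutral}(b). Take any block. If it is shared, then \eqref{eq:full} and Lemma~\ref{lem:stray}(a) give $n-2\le2$. If it is whole, then counting its eight leaves with Lemma~\ref{lem:leaves}(b) and (c) gives $4+(n-2)\le8$.

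\emph{Case 3: Bob speaks at some node of height at least $4$.} Take a highest such node. Its column set is $\bits^n$. It has a stray column by Lemma~\ref{lem:neutral}(b), so it is neutral by Lemma~\ref{lem:neutral}(c). Its children $A\times B_0$ and $A\times B_1$ therefore have the same support as the node. Fix a cell $Q$ in this support. One child, say $A\times B_0$, inherits the stray column, and so $\lambda_Q(B_0)\le2$ by Lemma~\ref{lem:neutral}(d).

If $A\times B_1$ also has a stray column, then $\lambda_Q(B_1)\le2$ as well, and
\begin{equation}
n-2=\lambda_Q(B_0\cup B_1)\le\lambda_Q(B_0)+\lambda_Q(B_1)\le4 .
\end{equation}
Otherwise $B_0$ contains every cell outside the support. It also intersects every cell in the support, so $n-2=\lambda_Q(B_0)\le2$.

In every case $n\le6$.
\end{IEEEproof}

\begin{cor}
The saving $C(\FD_n)-C(\U_n)$ equals $0$ for $3\le n\le6$ and equals $1$ for every $n\ge7$.
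\end{cor}
\begin{IEEEproof}
Compare Theorems~\ref{thm:U} and~\ref{thm:FD}.
\end{IEEEproof}

\section{Depth of the Multiplexer}
\label{sec:mux}
The following lemma is the Karchmer--Wigderson translation of protocols into formulas \cite{KW}, written out for $\Ub_n$.

\begin{lem}
\label{lem:KW}
$D(\MUX_n)\le C(\Ub_n)$.
\end{lem}
\begin{IEEEproof}
Take a protocol for $\Ub_n$, and contract all splits with an empty part. To each node $A\times B$ we assign a formula $\varphi$, in the address and the table, such that for every table $d$
\begin{equation}
\label{eq:invariant}
\varphi(x,d)\ge d_x \ \text{ for } x\in A,
\qquad
\varphi(y,d)\le d_y \ \text{ for } y\in B .
\end{equation}
At a leaf labeled $i$, the $i$th bit has one value on $A$ and the other value on $B$. There we take the address literal that is true on $A$. A leaf labeled $\bot$ has $A=B=\{z\}$ for some $z$, and there we take $d_z$.

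At an internal node we take the OR of the children's formulas if Alice speaks, and their AND if Bob speaks. Both operations preserve \eqref{eq:invariant}. At the root, \eqref{eq:invariant} says that $\varphi=\MUX_n$.
\end{IEEEproof}

\begin{thm}
\label{thm:mux}
$D(\MUX_n)=n+2$ for every $n\ge2$, including $n=6,7,8,9$.
\end{thm}
\begin{IEEEproof}
The upper bound follows from Lemma~\ref{lem:KW} and Theorem~\ref{thm:U}. The lower bound is contained in the published result \eqref{eq:lozhkin}.
\end{IEEEproof}

\begin{exmp}[The formula behind the four new cases]
The cases $6\le n\le9$ rest on the bound $W(5)\le120$. With $R=\{00,01,10\}$, the option $y\in\Sigma(000)\times R$ translates into
\begin{equation}
x_1x_2\vee x_1x_3\vee x_2x_3\vee x_4x_5\vee
\bigvee_{u\in R}\Bigl([x_4=u_1]\wedge[x_5=u_2]\wedge\bigwedge_{j=1}^{3}\bigl(\overline{x}_j\vee d_{(e_j,u)}\bigr)\Bigr),
\end{equation}
where each bracket is a literal. This formula equals $d_x$ on the nine addresses of $\Sigma(000)\times R$ and equals $1$ elsewhere. It has depth $5$. An AND of the formulas for four edges has the same depth but serves only eight addresses.
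\end{exmp}

\section{Conclusion}
The universal relation needs exactly $n+1$ bits for all $n\ge3$, and its version without a promise needs exactly $n+2$ bits for all $n\ge2$. The first difference needs exactly $n+2$ bits for all $n\ge7$. So the lower bound of Tardos and Zwick is tight when any difference is acceptable, and their protocols are optimal for $n\ge7$ when the first difference is required. The same constructions settle the remaining values of the depth of the multiplexer. One question that we have not answered is whether $n+1$ bits and three messages can be achieved together for $7\le n\le71$.

\appendix
\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:TZlower}}
\begin{IEEEproof}
As in \cite{Kar,TZ}, we follow the diagonal pairs. Suppose that $n\ge3$ and that a complete tree of depth $n$ solves $\U_n$. For a node $A\times B$ put $S=A\cap B$. At each depth, the sets $S$ partition $\bits^n$.

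Consider a leaf with label $i$, with $x\in S$, and with $|A|,|B|\ge2$. Any $u\in A\setminus\{x\}$ and $v\in B\setminus\{x\}$ both differ from $x$ at $i$. So $u_i=v_i$, which forces $u=v$. Hence $A=B$ and $|B|=2$.

Next consider a node of depth $n-1$ with $|S|\ge2$, at which, say, Alice speaks. If $|B|=2$, then $B=S$. If $|B|\ge3$, then each leaf below it that contains a diagonal pair has a single row, so $|A|=2$ and $A=S$. In both cases $|S|=2$. There are $2^{n-1}$ nodes of depth $n-1$, so all of them have $|S|=2$, and all of them have $A\subseteq B$ or $B\subseteq A$.

If a node has $A\not\subseteq B$ and $B\not\subseteq A$, then so does one of its children. It follows that every node of depth at most $n-1$ has $A\subseteq B$ or $B\subseteq A$. Every such node also has $S\ne\emptyset$.

Let Alice speak at the root. Suppose that Bob speaks at some node of depth at most $n-2$, and take a highest one. There $B=\bits^n$, and some string $v$ lies outside $A$. The child $A\times B_0$ with $v\in B_0$ has $B_0\not\subseteq A$. It also has $A\not\subseteq B_0$, because its sibling has $S\ne\emptyset$. This is a contradiction.

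So every node of depth $n-1$ has $B=\bits^n$. For a row $x$ of such a node, the columns $x\oplus e_i$ require $n\ge3$ different labels. But the node has only two leaves.
\end{IEEEproof}

\subsubsection{Proof of Lemma~\ref{lem:FDupper}}
\begin{IEEEproof}
The following protocol is from \cite{TZ}. The players alternate in steps $1,\dots,n$, sending one bit per step. Both start \emph{unlocked}. An unlocked player who speaks at step $i$ sends the $i$th bit of his or her string. An unlocked player who receives at a step $i<n$ a bit different from his or her own $i$th bit \emph{locks at $i$}. That player sends $1$ at step $i+1$ and $0$ at all later turns. After step $n$, each player sends one bit to say whether he or she is locked.

The last $1$ that a locked player sent during the $n$ steps reveals the position of the lock. If $\delta(x,y)<n$, then the earliest lock is at $\delta(x,y)$. If $\delta(x,y)=n$, then nobody locks. So the transcript, which has $n+2$ bits, determines $\delta(x,y)$.

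For $2\le n\le6$, Alice instead sends her first $n-2$ bits. Bob has $n-2\le4$ options of weight $1$ that name the first mismatch among them. If there is none, he states $y_{n-1}$, and Alice replies with $x_{n-1}$, which decides between the answers $n-1$ and $n$. These are two options of weight $2$. The total weight is at most $8$, so by Lemma~\ref{lem:kraft} the cost is at most $(n-2)+3=n+1$.
\end{IEEEproof}

\end{document}
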